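\documentclass[leqno,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{A short proof of the tail criterion for the approximation rate in
Wasserstein distance by deterministic empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bencheikh and Jourdain characterized by their tails the probability measures
on the real line whose distance $\W_\rho$ to the best empirical measure of $N$
points is $O(N^{-\alpha})$, or $o(N^{-\alpha})$, for a given
$\alpha\in(0,1/\rho)$. They also gave explicit points which achieve the order
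$\alpha$. We derive their whole theorem from one elementary estimate. If the
mass outside $(-r,r]$ is at most $\frac1{2N}$, then the minimal error is at
least half the cost of truncating the measure at $\pm r$, and at most this
cost plus $2rN^{-1/\rho}$. The proof uses no information on the optimal points
and treats the $O$ and $o$ statements together.

\bigskip
\noindent{\bf Keywords:} deterministic empirical measures, Wasserstein
distance, truncation, weak moments.

\bigskip
\noindent{\bf AMS Subject Classification (2020):} {\it 49Q22, 41A25, 60-08}
\end{abstract}

\section*{Introduction}

Fix $\rho\ge1$ and a probability measure $\mu$ on $\R$ such that
$\int_\R|y|^\rho\mu(dy)<+\infty$. The smallest error made in the Wasserstein
distance $\W_\rho$ when $\mu$ is replaced by $N$ equally weighted points is
$$e_N(\mu,\rho)=\inf_{x_1\le\dots\le x_N}
\W_\rho\Big(\frac1N\sum_{i=1}^N\delta_{x_i},\mu\Big).$$
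Write $F(x)=\mu((-\infty,x])$. The quantile function $F^{-1}:(0,1)\to\R$ is
characterized by $F^{-1}(u)\le x\Leftrightarrow u\le F(x)$, and it sends the
Lebesgue measure to $\mu$. Apart from textbook integral inequalities, the only
outside fact in our proof is the classical optimality of the monotone coupling
(see \cite{BL}). For $x_1\le\dots\le x_N$ it reads
\begin{equation}\label{cells}
\W_\rho^\rho\Big(\frac1N\sum_{i=1}^N\delta_{x_i},\mu\Big)
=\sum_{i=1}^N\int_{I_i}|F^{-1}(u)-x_i|^\rho\,du,
\quad\mbox{where }I_i=\Big(\frac{i-1}N,\frac iN\Big).
\end{equation}

Let $\alpha\in(0,\frac1\rho)$ and $\beta=\frac\rho{1-\alpha\rho}$. By Theorem
5.21 (i) \cite{XB} of Xu and Berger, a finite moment of order $\beta$ ensures
that $N^\alpha e_N(\mu,\rho)\to0$. Chevallier \cite{Ch} obtained bounds in
$\R^d$ under moment conditions by truncation. In Theorem 2.3 \cite{BJ},
Bencheikh and Jourdain found the exact condition on the line: the sequence
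$N^\alpha e_N(\mu,\rho)$ is bounded (resp.\ tends to $0$) if and only if the
function $x^\beta(F(-x)+1-F(x))$ is bounded on $\R_+$ (resp.\ tends to $0$ at
$+\infty$). The bounds in $\R^d$ were later improved by Quattrocchi \cite{Q}
and Seeger \cite{Se}. In particular, Theorem 1.2 \cite{Se} recovers by a
multiscale construction that the sequence is bounded when the function is. We
know of no earlier proof of the full criterion other than the original one.

Our purpose is to give a simpler proof. The argument in \cite{BJ} establishes
the four implications one at a time. It relies on a formula for the error in
terms of $F$ (Lemma 1.2 \cite{BJ}), on a translation between tail conditions
and quantile conditions (Lemma 2.5 \cite{BJ}), and on a localization of the
extreme optimal points through their first order condition (Lemma 2.6
\cite{BJ}). We need none of these, nor the existence of optimal points. In
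Section~\ref{secprel}, we bound $e_N(\mu,\rho)$ on both sides in terms of a
truncation error. In Section~\ref{sectails}, the upper bound and one integral
give the sufficiency of both tail conditions, together with the statement on
explicit points. The lower bound and Markov's inequality lead to an inequality
of the form $h(2x)\le h(x)^{\alpha\rho}$, which gives the necessity of both.

The ingredients have precedents. The upper bound combines truncation, as in
\cite{Ch}, with the telescoping sum used for the inner intervals $I_i$ in
\cite{BJ}. The lower bound is an instance of the well-known fact that a median
is a best constant approximation in $L^\rho$ up to a factor $2$. Medians and a
dyadic argument also appear in \cite{BJ}, where they control increments of
$F^{-1}$. The passage from Lemma~\ref{lemlevel} to a polynomial tail is the
level set iteration of Stampacchia (Lemme 4.1 \cite{St}), which we carry out in
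full. The simplification comes from applying the median inequality to
$(|F^{-1}|-r)_+$, and then choosing $N$ according to the mass beyond~$r$.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item We write $x_+=x\vee0$, $\lfloor x\rfloor$ for the integer part of $x$,
$F^{-1}(u+)$ for the right-hand limit of $F^{-1}$ at $u$, and $|A|$ for the
Lebesgue measure of $A\subset(0,1)$.
\item For $r\ge0$, the tail and the truncation error of $\mu$ are
$$T(r)=F(-r)+1-F(r),\qquad
\Delta(r)=\Big(\int_\R(|y|-r)_+^\rho\,\mu(dy)\Big)^{1/\rho}.$$
The function $T$ is non-increasing, tends to $0$ at $+\infty$, and satisfies
$\mu(\{|y|>r\})\le T(r)\le\mu(\{|y|\ge r\})$.
\end{itemize}

\section{A preliminary estimate}\label{secprel}

\begin{prop}\label{propsand}
Let $N\ge1$ and $r>0$ be such that $T(r)\le\frac1{2N}$. Set $a_0=-r$, $a_N=r$
and $a_i=F^{-1}(\frac iN)$ for $1\le i\le N-1$. Then $a_0\le\dots\le a_N$ and,
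for every choice of points $x_i\in[a_{i-1},a_i]$, $1\le i\le N$,
\begin{equation}\label{sand}
\frac12\,\Delta(r)\le e_N(\mu,\rho)\le
\W_\rho\Big(\frac1N\sum_{i=1}^N\delta_{x_i},\mu\Big)
\le\Delta(r)+\frac{2r}{N^{1/\rho}}.
\end{equation}
\end{prop}

\begin{proof}
{\it Upper bound.} Since $F(-r)<\frac1N$ and $F(r)\ge\frac{N-1}N$, the points
$a_1,\dots,a_{N-1}$ lie in $[-r,r]$. Hence the $a_i$ are ordered, and the
non-decreasing function $q=(-r)\vee(F^{-1}\wedge r)$ maps $I_i$ into
$[a_{i-1},a_i]$. Therefore
$$\sum_{i=1}^N\int_{I_i}|q(u)-x_i|^\rho\,du
\le\frac1N\sum_{i=1}^N(a_i-a_{i-1})^\rho
\le\frac{(a_N-a_0)^\rho}N=\frac{(2r)^\rho}N.$$
The function $g=|F^{-1}-q|=(|F^{-1}|-r)_+$ has norm $\Delta(r)$ in
$L^\rho(0,1)$. We conclude by \eqref{cells} and Minkowski's inequality.

{\it Lower bound.} Let $z_1\le\dots\le z_N$ be arbitrary and
$c_i=(|z_i|-r)_+$, so that $|g-c_i|\le|F^{-1}-z_i|$. The set
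$A_i=I_i\cap\{g>0\}$ satisfies $|A_i|\le T(r)\le\frac1{2N}$, hence
$|A_i|\le|I_i\setminus A_i|$. On $I_i\setminus A_i$ we have $|g-c_i|=c_i$. By
convexity, it follows that
$$\int_{I_i}g^\rho=\int_{A_i}g^\rho
\le2^{\rho-1}\Big(\int_{A_i}|g-c_i|^\rho+c_i^\rho|A_i|\Big)
\le2^{\rho-1}\int_{I_i}|g-c_i|^\rho
\le2^{\rho}\int_{I_i}|F^{-1}-z_i|^\rho.$$
Summing over $i$ and taking the infimum over the $z_i$ gives
$\Delta(r)^\rho\le2^\rho e_N^\rho(\mu,\rho)$, by \eqref{cells}.
\end{proof}

\section{The case of polynomial tails}\label{sectails}

The following statement is Theorem 2.3 \cite{BJ}.

\begin{thm}[Bencheikh and Jourdain]\label{main}
Let $\rho\ge1$, $\alpha\in(0,\frac1\rho)$ and $\beta=\frac\rho{1-\alpha\rho}$.
For $N\ge2$, let ${\mathcal M}_N$ be the set of the measures
$\frac1N\sum_{i=1}^N\delta_{x_i}$ such that
$$x_1=F^{-1}\Big(\frac1N\Big)\wedge\big(-N^{\frac1\rho-\alpha}\big),\qquad
x_N=F^{-1}\Big(\frac{N-1}N\Big)\vee N^{\frac1\rho-\alpha},$$
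and $x_i\in[F^{-1}(\frac{i-1}N+),F^{-1}(\frac iN)]$ for $2\le i\le N-1$. The
following properties are equivalent:
\begin{itemize}
\item[(i)] $\sup_{x\ge0}x^\beta T(x)<+\infty$;
\item[(ii)] $\sup_{N\ge1}N^\alpha e_N(\mu,\rho)<+\infty$;
\item[(iii)] $\sup_{N\ge2}\sup_{\nu\in{\mathcal M}_N}
N^\alpha\W_\rho(\nu,\mu)<+\infty$.
\end{itemize}
In addition, $\lim_{x\to+\infty}x^\beta T(x)=0$ if and only if
$\lim_{N\to+\infty}N^\alpha e_N(\mu,\rho)=0$.
\end{thm}

The standing moment assumption, also made in \cite{BJ}, is no restriction.
Without it all the distances are infinite, and (i) fails because $\beta>\rho$.

\begin{remark}
With $L=\limsup_{x\to+\infty}x^\beta T(x)\in[0,+\infty]$, the proof gives the
quantitative form
$$\frac{L^{1/\beta}}K\le\limsup_{N\to+\infty}N^\alpha e_N(\mu,\rho)
\le\kappa\,(2L)^{1/\beta},$$
where
\begin{equation}\label{const}
\kappa=2+(2\alpha\beta)^{-1/\rho}\quad\mbox{and}\quad
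K=2^{1+2\alpha+\beta/\rho}.
\end{equation}
\end{remark}

We use the lower bound in \eqref{sand} through the next lemma.

\begin{lem}\label{lemlevel}
Let $\alpha,b>0$ and let $N_0\ge1$ be an integer such that
$e_N(\mu,\rho)\le bN^{-\alpha}$ for all $N\ge N_0$. Then, for every $x>0$ with
$T(x)\le\frac1{2N_0}$,
\begin{equation}\label{level}
x^\rho\,T(2x)\le(2b)^\rho\big(4T(x)\big)^{\alpha\rho}.
\end{equation}
\end{lem}

\begin{proof}
If $T(x)=0$, both sides vanish. Otherwise $N=\lfloor\frac1{2T(x)}\rfloor$
satisfies $N\ge N_0$ and $\frac1{4N}\le T(x)\le\frac1{2N}$. By Markov's
inequality and Proposition~\ref{propsand},
\[x^\rho\,T(2x)\le\Delta(x)^\rho\le2^\rho e_N^\rho(\mu,\rho)
\le(2b)^\rho N^{-\alpha\rho}\le(2b)^\rho\big(4T(x)\big)^{\alpha\rho}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $H(x)=x^\beta T(x)$ and let $\kappa$ and $K$ be given by \eqref{const}.
Note that $\frac1\beta=\frac1\rho-\alpha$ and $\beta-\rho=\alpha\rho\beta$.

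\smallskip
{\it From the tails to the rate.} Let $c>0$, $N\ge1$ and $r=cN^{1/\beta}$, and
suppose that
\begin{equation}\label{hyp}
H(y)\le\frac{c^\beta}2\quad\mbox{for all }y\ge r.
\end{equation}
This means that $T(y)\le\frac1{2N}(\frac ry)^\beta$ for $y\ge r$. Hence
$T(r)\le\frac1{2N}$ and, by Fubini's theorem,
$$\Delta(r)^\rho=\rho\int_r^{+\infty}(y-r)^{\rho-1}T(y)\,dy
\le\frac{\rho\,r^\beta}{2N}\int_r^{+\infty}y^{\rho-1-\beta}\,dy
=\frac{r^\rho}{2\alpha\beta N}.$$
Proposition~\ref{propsand} then gives, for all $x_i\in[a_{i-1},a_i]$,
\begin{equation}\label{rate}
e_N(\mu,\rho)\le\W_\rho\Big(\frac1N\sum_{i=1}^N\delta_{x_i},\mu\Big)
\le\kappa\,rN^{-1/\rho}=\kappa\,cN^{-\alpha}.
\end{equation}
Under (i), there is a $c\ge1$ for which \eqref{hyp} holds for every $N\ge1$,
and (ii) follows. So does (iii): since $r\ge N^{\frac1\rho-\alpha}$, the points
which define any element of ${\mathcal M}_N$ satisfy $x_i\in[a_{i-1},a_i]$ for
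all $1\le i\le N$. If $H$ tends to $0$, then for each $c>0$ condition
\eqref{hyp} holds for all large $N$, and \eqref{rate} shows that
$N^\alpha e_N(\mu,\rho)\to0$.

\smallskip
{\it From the rate to the tails.} Suppose that
$\limsup_{N\to+\infty}N^\alpha e_N(\mu,\rho)<b<+\infty$ and set
$h=H/(Kb)^\beta$. By Lemma~\ref{lemlevel}, there is an $x_0>0$ such that
\eqref{level} holds for all $x\ge x_0$. After multiplication by
$2^\beta x^{\beta-\rho}$, it reads $H(2x)\le(Kb)^\rho H(x)^{\alpha\rho}$, that
is,
$$h(2x)\le h(x)^{\alpha\rho}\quad\mbox{for all }x\ge x_0.$$
As $T\le1$, the function $h$ is bounded on $[0,2x_0]$ by some $M\ge1$. By
induction on $k\ge0$, we get $h\le M^{(\alpha\rho)^k}$ on
$[2^kx_0,2^{k+1}x_0]$. Since $\alpha\rho<1$, it follows that $h\le M$ on $\R_+$
and that $\limsup_{x\to+\infty}h(x)\le1$. In other words,
\begin{equation}\label{tail}
\sup_{x\ge0}H(x)<+\infty\quad\mbox{and}\quad
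\limsup_{x\to+\infty}H(x)\le(Kb)^\beta.
\end{equation}
Such a $b$ exists under (ii). It also exists under (iii), because
${\mathcal M}_N$ is not empty and $e_N(\mu,\rho)\le\W_\rho(\nu,\mu)$ for
$\nu\in{\mathcal M}_N$. Thus each of (ii) and (iii) implies (i). Finally, if
$N^\alpha e_N(\mu,\rho)\to0$, then \eqref{tail} holds for every $b>0$, so that
$H$ tends to $0$.
\end{proof}

We end with a by-product which plays no role in the proof above.

\begin{remark}
The lower bound in \eqref{sand} does not depend on the order of the real line.
Let $\mu$ be a probability measure on $\R^d$ and $T(r)=\mu(\{|y|\ge r\})$. Any
coupling of $\mu$ and $\frac1N\sum_{i=1}^N\delta_{z_i}$ is the law of a pair
$(X,z_J)$ with $J$ uniform on $\{1,\dots,N\}$. The proof of the lower bound
applies with $X$ in place of $F^{-1}$ and the events $\{J=i\}$ in place of the
$I_i$. Hence Lemma~\ref{lemlevel} and \eqref{tail} remain true, and both tail
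conditions are necessary in every dimension. Conversely, when
$\alpha<\frac1\rho\wedge\frac1d$, Theorem 1.2 \cite{Se} gives
$e_N(\mu,\rho)\le C\big(\sup_{x\ge0}x^\beta T(x)\big)^{1/\beta}N^{-\alpha}$,
with $C$ depending only on $d$, $\rho$ and $\alpha$. For these values of
$\alpha$, properties (i) and (ii) are therefore equivalent in $\R^d$ as well.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BJ} O.~Bencheikh and B.~Jourdain.
Approximation rate in Wasserstein distance of probability measures on the real
line by deterministic empirical measures.
{\em J. Approx. Theory}, 274:105684, 2022.
Statement numbers refer to the revised arXiv version, arXiv:2012.09729.

\bibitem{BL} S.~Bobkov and M.~Ledoux.
One-dimensional empirical measures, order statistics, and Kantorovich transport
distances. {\em Mem. Amer. Math. Soc.}, 261(1259), 2019.

\bibitem{Ch} J.~Chevallier.
Uniform decomposition of probability measures: quantization, clustering and
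rate of convergence. {\em J. Appl. Probab.}, 55(4):1037--1045, 2018.

\bibitem{Q} F.~Quattrocchi.
Asymptotics for optimal empirical quantization of measures.
arXiv:2408.12924, 2024.

\bibitem{Se} B.~Seeger.
Error estimates for deterministic empirical approximations of probability
measures. arXiv:2510.03451, 2025.

\bibitem{St} G.~Stampacchia.
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre
\`a coefficients discontinus.
{\em Ann. Inst. Fourier}, 15(1):189--257, 1965.

\bibitem{XB} C.~Xu and A.~Berger.
Best finite constrained approximations of one-dimensional probabilities.
{\em J. Approx. Theory}, 244:1--36, 2019.

\end{thebibliography}

\end{document}
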